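\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand\lozengeend{\leavevmode\unskip\nobreak\hfill\quad\hbox{$\lozenge$}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\Dcris}{D_{\mathrm{cris}}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Fitt}{Fitt}
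\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Tam}{Tam}
\DeclareMathOperator{\coker}{coker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}

\title{Iwasawa Theory for all critical twists of GU(2,1) at inert primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

Let $\Pi$ be a cohomological automorphic representation of GU(2,1), ordinary at an odd prime $p$ which is inert in the reflex field. Its twists by Hecke characters of $p$-power conductor fill a two-dimensional weight space. Using the Loeffler--Skinner--Zerbes Euler system, Manji proved one divisibility of a main conjecture on a single line of this space. We prove such a divisibility on every line along which one weight is a fixed integer, with no hypothesis on the residual representation. It bounds the dimension of the Bloch--Kato Selmer group of every critical twist by the order of vanishing of a motivic $p$-adic $L$-function. Under a big image hypothesis we also bound the order of the Selmer group. When the Euler systems involved are non-zero we obtain exact Selmer ranks, including infinitely many cases of rank one at the centre of the functional equation.

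\tableofcontents

\section{Introduction}

\par Let $E$ be an imaginary quadratic field and $V$ the three-dimensional $p$-adic representation of $G_E$ attached to a cohomological automorphic representation $\Pi$ of GU(2,1). When $\Pi$ is ordinary at $p$, Loeffler, Skinner and Zerbes \cite{LSZ21} construct an Euler system for $V$. One would like to use it to bound the Bloch--Kato Selmer groups of the critical twists $V_\eta=V(\eta^{-1})$, where $\eta$ is a Hecke character of $p$-power conductor and weights $(s,r)$. For split $p$ this is the subject of \cite{Man22}. For inert $p$ a critical twist has no Panchishkin subrepresentation, so the usual local conditions are not available.

\par The inert case was first treated by Manji \cite[Theorems 1.3 and 1.4]{Man24}. He applies the Schneider--Venjakob regulator \cite{SV23} to the Euler system, proves that the resulting distribution is divisible by the characteristic ideal of a Selmer group, and deduces that $H^1_f(E,V_\eta^*(1))$ vanishes where the distribution does not. The local conjecture of Steingart assumed there has since been proved by M.~Schneider and Steingart \cite{SS26}. Three restrictions remain. The regulator requires an $E_p$-analyticity condition, which allows only one value of $r$, and Manji asks whether this is necessary. The method gives no integral information. Finally it needs $p\geq5$, $p\nmid\#\mathrm{Cl}(E)$, a large residual image, residual vanishing conditions at $p$ and a support condition. In this paper we lift these restrictions, keeping a big image hypothesis for the integral statements alone.

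\par In \S2 we prove the form of Kato's divisibility that we need, and use it to attach to the bottom class $\bc$ of the Euler system a zeta element of rank three. In \S3 we consider the \emph{lines} of weight space, meaning the curves on which either $s$ or $r$ is a fixed integer. Sen theory shows that the local Bloch--Kato conditions interpolate along each line; no $(\phi,\Gamma)$-modules are needed. In \S4 this gives a dual Selmer sheaf $\cX_\fY$ and a motivic $p$-adic $L$-function $L_\fY$ on each line $\fY$.

\begin{thm}[See Theorem \ref{imc}]\label{intro1}
Suppose $p$ is odd and inert in $E$, $\Pi$ is unramified and ordinary at $p$, and $V$ is absolutely irreducible. Then on every line $\fY$,
$$\ch(\cX_\fY)\bigm\vert(L_\fY).$$
\end{thm}

\par On Manji's line this implies his divisibility (Remark \ref{comparison}). In \S5 we specialise at Hecke characters, under the same standing hypotheses. The critical weights form two squares, which we call \emph{inner}, and two quadrants, which we call \emph{outer}. The results of \cite{Man24} concern one row of one square. The next theorem covers all four regions.

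\begin{thm}[See Theorem \ref{BK}]\label{intro2}
Let $\eta$ be critical. For at least one of the two lines $\fY$ through $\eta$,
$$\dim H^1_f(E,V_\eta^*(1))\leq\ord_\eta L_\fY .$$
If $L_\fY(\eta)\neq0$ and the big image Assumption \ref{big} holds, then for the lattice $T_\eta\subset V_\eta$,
$$\mathrm{length}\,H^1_f(E,T_\eta^\vee(1))+\sum_{v\nmid p}\Tam_v(T_\eta)\leq\val L_\fY(\eta).$$
\end{thm}

\par The functions $L_\fY$ on the lines meeting the inner regions are non-zero as soon as the Euler systems of $\Pi$ and of its contragredient are. This leads to exact ranks.

\begin{thm}[See Theorem \ref{generic}]
Suppose both these Euler systems are non-zero on a component of weight space. Fix weights $(s,r)$ which are neither central nor outer critical. Then
$$\dim H^1_f(E,V_\eta)=\ord_{z=0}L(V_\eta^*(1),z)$$
for a Zariski-dense set of $\eta$ of weights $(s,r)$ in that component.
\end{thm}

\begin{thm}[See Theorem \ref{selfdual}]
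Suppose $V_\eta$ is conjugate self-dual and $\bc$ does not vanish identically on the anticyclotomic twists of $\eta$. For all large $n$ of one parity, $H^1_f(E,V_{\eta\nu})$ has dimension $1$ for every anticyclotomic $\nu$ of order $p^n$. If $\eta$ is inner, it is $0$ for all large $n$ of the other parity.
\end{thm}

\par The statement one would most like is the full main conjecture, with a function interpolating complex $L$-values. We do not prove it. As in \cite{Man22,Man24}, our $p$-adic $L$-functions are defined through the Euler system, and we prove neither an explicit reciprocity law nor the non-vanishing of $\bc$. For the reverse divisibility we obtain only a reduction: on any one line with $L_\fY\neq0$, it is equivalent to Kato's two-variable main conjecture up to powers of $p$.

\par Several ideas below come from earlier work. The argument of \S2.3 is that of Kolyvagin and Rubin \cite{Rub00}, combined with the specialisation method of Mazur--Rubin \cite{MR04}. General Euler system machines are developed in \cite{BO17,BB25,HR26}, and we include a proof only to have the exact statement we use. Forming zeta elements from determinants follows Kato \cite{Kat93}. The local conditions of \S3 are a family version of Ding's partially de Rham classes \cite{Din17}, which are related to Lubin--Tate Iwasawa cohomology in \cite{SS26}. The last two theorems rest on Berger's theorem on universal norms \cite{Ber05} and on the local sign decomposition of Burungale--Kobayashi--Nakamura--Ota \cite{BKNO25}. The alternation of ranks is modelled on the case of CM elliptic curves \cite{Rub87,AH05}.

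\section{Kato's divisibility and a rank three zeta element}

\subsection{Galois representations and their twists}

\par Let $\Pi$ be a regular algebraic, essentially conjugate self-dual, cuspidal representation of $\mathrm{GL}_3/E$, that is, the base change of a non-endoscopic representation of GU(2,1). As in \cite{LSZ21} we normalise its weights to be $(a+b,b,0)$ and $(a+b,a,0)$ with $a,b\geq0$, and we put $k=a+b+2$. Let $V=V_\mathfrak{P}(\Pi)^*$. Its coefficient field $K/\Qp$, which we enlarge when convenient, has ring of integers $\cO$ and uniformiser $\varpi$. The following is in force throughout.

\begin{ass}\label{standing}
The prime $p$ is odd and inert in $E$, the representation $\Pi$ is unramified and ordinary at $p$, and $V$ is absolutely irreducible.
\end{ass}

\par Irreducibility is in fact known \cite{BR92}; we list it because \cite{LSZ21} does. Write $\id,\sigma$ for the embeddings $E_p\hookrightarrow K$, and give $\chi_\cyc$ Hodge--Tate weight $1$. The restriction of $V$ to $G_{E_p}$ is crystalline and pure of weight $-k$, and it preserves a flag $V=F^0V\supset F^1V\supset F^2V\supset0$ (see \cite{BLGHT11,LSZ21,Man22}). The graded pieces
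$$V/F^1V,\qquad S:=F^1V/F^2V,\qquad F^2V$$
have weights $(0,0)$, $(b+1,a+1)$ and $(k,k)$ at $(\id,\sigma)$.

\begin{thm}[{\cite[Theorem 12.3.1]{LSZ21}}]\label{LSZ}
Let $\mathcal{R}$ be the set of squarefree ideals of $E$ which are prime to a suitable fixed integer and divisible by no split rational prime. There are a stable lattice $T\subset V$ and classes $\bc_\mathfrak{m}\in H^1_{\mathrm{Iw}}(E[\mathfrak{m}p^\infty],T)$ for $\mathfrak{m}\in\mathcal{R}$ such that:
\begin{enumerate}[i)]
\item the norm of $\bc_{\mathfrak{m}w}$ is $P_w(\Fr_w^{-1})\bc_\mathfrak{m}$, where $P_w(X)=\det(1-X\Fr_w^{-1}\mid V^*(1))$;
\item at the primes above $p$, the image of $\bc_\mathfrak{m}$ in the cohomology of $T/F^1T$ is zero.
\end{enumerate}
\end{thm}

\par Let $\Gamma=\Gal(E[p^\infty]/E)$ and $\Gamma_0=\Gamma/\Gamma_{\mathrm{tors}}\cong\Zp^2$. The inertia group $I_p$ has open image in $\Gamma$. Fix a character $\delta$ of $\Gamma_{\mathrm{tors}}$ and put
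$$\Lambda=\cO[[\Gamma]]\otimes_{\cO[\Gamma_{\mathrm{tors}}],\delta}\cO\cong\cO[[X_1,X_2]],\qquad\TT=T\otimes\Lambda(\bj^{-1}),$$
where $\bj:\Gamma\to\Lambda^\times$ is the tautological character. Let $\bc\in H^1(E,\TT)$ be the image of $\bc_1$. The next assumption is used only where we say so. It follows from the hypotheses of \cite{Man22,Man24}.

\begin{ass}\label{big}
The representation $T/\varpi T$ is absolutely irreducible, and there is $\tau\in G_E$, trivial on $\mu_{p^\infty}$ and on the $p$-Hilbert class field, with $\TT/(\tau-1)\TT$ free of rank one.
\end{ass}

\par A point of $\fX=\mathrm{Spf}(\Lambda)^{\mathrm{rig}}$ is a character $\eta$ of $\Gamma$, with field of values $K_\eta$ and ring of integers $\cO_\eta$. We write $T_\eta$, $V_\eta$, $S_\eta$ for the twists by $\eta^{-1}$, and put $W_\eta=V_\eta/T_\eta$ and $W_\eta^*=T_\eta^\vee(1)$. The specialisation of $\bc$ is $\bc_\eta$, and ``$\bc_\eta\neq0$'' refers to its image in $H^1(E,V_\eta)$. Lengths $\ell$ and valuations are normalised for $\cO_\eta$. The Zariski topology always means that of $\mathrm{Spec}\,\Lambda$.

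\par Let $(s,r)$ be the Sen weights of $\eta$ at $(\id,\sigma)$. If they are integers then $\eta$ is de Rham, and we call it \emph{algebraic}. Let $d_\iota$ be the number of positive weights of $V_\eta$ at the embedding $\iota$:
\begin{center}
\begin{tabular}{c|c|c|c|c}
$d_\iota$ & 3 & 2 & 1 & 0\\ \hline
$\iota=\id$ & $s<0$ & $0\leq s\leq b$ & $b<s<k$ & $k\leq s$\\
$\iota=\sigma$ & $r<0$ & $0\leq r\leq a$ & $a<r<k$ & $k\leq r$
\end{tabular}
\end{center}
Put $d=d_\id+d_\sigma$. Poitou--Tate duality gives
\begin{equation}\label{euler}
\dim H^1_f(E,V_\eta)-\dim H^1_f(E,V_\eta^*(1))=d-3 .
\end{equation}
We call $\eta$ \emph{critical} if $d=3$. A critical point is \emph{inner} if $\{d_\id,d_\sigma\}=\{1,2\}$ and \emph{outer} if $\{d_\id,d_\sigma\}=\{0,3\}$. These are the regions $\Sigma^{(0)}\cup\Sigma^{(0')}$ and $\Sigma^{(1)}\cup\Sigma^{(1')}$ of \cite{Man24}. We call $\eta$ \emph{exceptional} if a graded piece of $V_\eta|_{G_{E_p}}$ is trivial or cyclotomic. There are finitely many exceptional points. They have $d_\id=d_\sigma$, so none is critical.

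\subsection{Selmer complexes}

\par Let $\Sigma$ consist of $p$ and the primes where $T$ ramifies, and put $G=G_{E,\Sigma}$. For $i=0,1$ let $C_i$ be the Selmer complex \cite{Nek06} of $\TT$ with local condition $R\Gamma(E_p,F^i\TT)$ at $p$ and the unramified condition $U_v=[\TT^{I_v}\xrightarrow{\Fr_v-1}\TT^{I_v}]$ at the other $v\in\Sigma$. These complexes are perfect. A subscript $R$ denotes derived base change of a complex to a $\Lambda$-algebra $R$, and $H^j(-,\TT_R)$ denotes the cohomology of such a base change. For $R=\cO_\eta$ or $K_\eta$ one recovers the complexes attached to $T_\eta$ or $V_\eta$. Writing $H^j_c$ for cohomology with compact support, we have an exact sequence
\begin{multline}\label{PT}
H^1(C_{i,R})\to H^1(E_p,F^i\TT_R)\oplus\bigoplus_{v\neq p}H^1(U_{v,R})\to H^2_c(\TT_R)\\
\to H^2(C_{i,R})\to H^2(E_p,F^i\TT_R)\to H^3_c(\TT_R)\to H^3(C_{i,R})\to0 .
\end{multline}
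Recall that $H^j_c(T_\eta)$ is dual to $H^{3-j}(G,W_\eta^*)$. We put $\mathbb{H}=H^1(E_p,\TT/F^1\TT)$.

\begin{lem}\label{complexes}
\begin{enumerate}[i)]
\item The module $\mathbb{H}$ is torsion-free of rank $2$, and $H^2(E_p,\TT/F^1\TT)$ and $H^3(C_i)$ are pseudo-null.
\item The module $H^1(C_0)=H^1(G,\TT)$ is torsion-free, $\bc$ lies in $H^1(C_1)$, and the following sequence is exact:
$$0\to H^1(C_1)\to H^1(C_0)\to\mathbb{H}\to H^2(C_1)\to H^2(C_0)\to H^2(E_p,\TT/F^1\TT).$$
\item Let $B$ be the localisation of $\Lambda$ at a prime. If $p\in B^\times$, or if Assumption \ref{big} holds, then $C_{i,B}$ is represented by a complex $B^{n+3-2i}\to B^n$ in degrees $1,2$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $H$ be a group mapping onto an open subgroup of $\Gamma$, and $\xi:H\to\cO^\times$ a character. The ideal
\begin{equation}\label{small}
\mathfrak{a}(H,\xi)=\bigl(\xi(h)-\bj(h):h\in H\bigr)
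\end{equation}
has quotient finite over $\cO$, so it lies in no prime of height one. Take $H=I_p$. Then the graded pieces of $\TT$ have no $I_p$-invariants modulo any prime element of $\Lambda$, which gives the torsion-freeness. Likewise the graded pieces of $\TT(-1)$ have pseudo-null coinvariants. Duality and the local Euler characteristic formula now give (i).

For $v\neq p$ we have $H^1(I_v,\TT)=H^1(I_v,T)\otimes\Lambda(\bj^{-1})$. This has no Frobenius invariants, since $\Fr_v$ has infinite order in $\Gamma$. So all classes are unramified at $v$, and (ii) follows from the triangle $C_1\to C_0\to R\Gamma(E_p,\TT/F^1\TT)$ and Theorem \ref{LSZ}(ii).

By irreducibility, the fibres of $C_i$ at the closed points of $\mathrm{Spec}\,\Lambda[1/p]$ have cohomology only in degrees $1$ and $2$. Under Assumption \ref{big} the same holds at the maximal ideal of $\Lambda$. The Euler characteristic formulae give the ranks in (iii).
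\end{proof}

\subsection{Kato's divisibility}

\par Let $\Omega$ be the compositum of $E[p^\infty]$ and the field cut out by $T$, and let $\cG=\Gal(\Omega/E)$. Ordinarity supplies the Galois elements needed for Kolyvagin's argument.

\begin{lem}\label{image}
There is $\tau\in G_{E^{\mathrm{ab}}}$ with $\dim V/(\tau-1)V=1$. The elements of $\cG$ acting on $V$ by scalars form a central subgroup $Z$ with open image in $\Gamma$.
\end{lem}
\begin{proof}
The Lie algebra $\mathfrak{g}\subset\End(V)\oplus\mathrm{Lie}\,\Gamma$ of $\cG$ is a semisimple $\Qp[\cG]$-module, by Chevalley's theorem on tensor products. So $\mathfrak{g}=\mathfrak{g}^\cG\oplus\mathfrak{g}'$ with $\mathfrak{g}'=\sum_g(\mathrm{Ad}\,g-1)\mathfrak{g}$. The space $\mathfrak{g}'$ has trace zero on $V$, maps to zero in $\mathrm{Lie}\,\Gamma$, and lies in the Lie algebra of the closed commutator subgroup. By Schur's lemma $\mathfrak{g}^\cG$ acts on $V$ by scalars. This proves the second claim.

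Let $\gamma\in I_p$ correspond to $1+p$ under local class field theory. A crystalline character of weights $(m,m')$ sends $\gamma$ to $u^{m+m'}$, where $u=(1+p)^{\pm1}$. Hence $\log\gamma\in\mathfrak{g}$ has eigenvalues $0$, $k\log u$, $2k\log u$ on $V$, and its component in $\mathfrak{g}'$ has eigenvalues $0,\pm k\log u$. Let $\tau$ lift the exponential of a small multiple of this component.
\end{proof}

\begin{lem}\label{errors}
There is an ideal $\mathfrak{a}\subset\Lambda$, contained in no prime of height one, such that for every $\eta$ the ideal $\eta(\mathfrak{a})$ kills:
\begin{enumerate}[a)]
\item $H^1(\cG,M)$ for every submodule $M$ of $W_\eta$ or $W_\eta^*$;
\item $H^0(I_p,W_\eta/F^1W_\eta)$ and $H^2(E_p,F^1T_\eta)$;
\item $H^1_f(E_v,T_\eta)/H^1_\ur(E_v,T_\eta)$ for every $v\neq p$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a) use the ideals \eqref{small} with $H=Z$, since central elements act trivially on cohomology. For (b) use products of such ideals with $H=I_p$, and local duality. The group in (c) embeds in the Frobenius invariants of $H^1(I_v,T)_{\mathrm{tors}}\otimes\eta^{-1}$. It vanishes for $v\notin\Sigma$, and otherwise is killed by the image of the height two ideal $(p^m,\bj(\Fr_v)^m-1)$ for a suitable $m\geq1$. Let $\mathfrak{a}$ be the product of all these ideals.
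\end{proof}

\par Take $\tau$ from Assumption \ref{big} if it holds, and from Lemma \ref{image} otherwise. Let $\lambda:T_\eta\to\cO_\eta$ be a surjective $\tau$-invariant functional, and write $\det(1-X\tau\mid T_\eta)=(X-1)Q(X)$. As $\tau$ has a single Jordan block with eigenvalue $1$, we have $Q(\tau^{-1})=\lambda(\cdot)\,t$ for some non-zero $t\in T_\eta$. Choose $e\geq0$, independent of $\eta$, such that:
\begin{itemize}
\item the $\cO$-algebra generated by the image of $G_E$ contains $\varpi^e\End(T)$;
\item $\varpi^e$ kills the torsion of $T_\eta/(\tau-1)T_\eta$ and of $T_\eta/\cO_\eta t$.
\end{itemize}
Under Assumption \ref{big} we take $e=0$. This is possible by Burnside's theorem and by the same Jordan block argument over the residue field. Let $\theta=\theta(\eta)$ be the valuation of the ideal generated by $\eta(\varpi^e\mathfrak{a})$. We write $x\lesssim y$ if $x\leq y+C\theta$ for a constant $C$ depending only on the fixed data $T,\delta,\Sigma$.

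\begin{prop}\label{kolyvagin}
If $\theta(\eta)<\infty$ and $\bc_\eta\neq0$, then $H^2(C_{1,\cO_\eta})$ is finite and
$$\ell\bigl(H^2(C_{1,\cO_\eta})\bigr)\lesssim\ell\bigl(H^1(C_{1,\cO_\eta})/\cO_\eta\bc_\eta\bigr).$$
\end{prop}
\begin{proof}
Let $\pi$ be a uniformiser of $\cO_\eta$. We drop $\eta$ from $W$ and $W^*$, and write $W_n$, $W_n^*$ for their $\pi^n$-torsion. The \emph{order} of an element is the length of the module it generates. By perfectness, all subquotients of the groups in \eqref{PT} for $R=\cO_\eta$ or $\cO_\eta/\pi^n$, and of the local groups at $v\in\Sigma$, have at most $N$ generators, with $N$ independent of $\eta$ and $n$. For these modules a bound $\lesssim0$ on the exponent gives such a bound on the length.

\emph{Step 1: reduction.} Let $i$ be the largest integer with $\bc_\eta=\pi^iy$ modulo torsion for some $y\in H^1(G,T_\eta)$. The image of $y$ in $H^1(E_p,T_\eta/F^1T_\eta)$ is torsion, and $y$ lies in $H^1_f$ at each $v\neq p$. By Lemma \ref{errors}(b) and (c), $\pi^\theta y$ lifts to $H^1(C_{1,\cO_\eta})$. So $i\lesssim\ell(H^1(C_{1,\cO_\eta})/\cO_\eta\bc_\eta)$.

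Let $Y\subset H^1(G,W^*)$ consist of the classes orthogonal to $H^1(E_p,F^1T_\eta)$ and to $H^1_f(E_v,T_\eta)$ for all $v\neq p$. By \eqref{PT} and the same lemma, $\ell(H^2(C_{1,\cO_\eta}))\lesssim\ell(Y)$. The preimage $Y_n\subset H^1(G,W_n^*)$ of $Y$ surjects onto $Y[\pi^n]$. It therefore suffices to prove $\ell(Y_n)\lesssim i$ for all $n$. Fix $n$, and fix $m$ much larger than $n+i+N\theta$.

\emph{Step 2: derivative classes.} We will choose $g_1,\dots,g_N\in G_\Omega$ in turn. For each $j$, Chebotarev's theorem gives a new prime $w_j\notin\Sigma$ with $w_1\cdots w_j\in\mathcal{R}$ whose Frobenius is $\tau g_j$ on a given finite Galois extension of $E$. We take this extension to contain $\mu_{p^m}$ and the $p$-Hilbert class field, and to split $W_m$, the classes in $Y_n$ and the class $\kappa_{j-1}$ below. As $p\nmid\#\cO_E^\times$, these are Kolyvagin primes modulo $\pi^m$.

Twist the Euler system by $\eta^{-1}$ as in \cite[Chapter 6]{Rub00}. The derivative construction of \cite[Chapter 4]{Rub00} gives classes $\kappa_j\in H^1(E,W_m)$ attached to $w_1\cdots w_j$. It involves only the divisors of this ideal, so the restriction to $\mathcal{R}$ is harmless. The class $\kappa_0$ is the reduction of $\bc_\eta$. By Theorems 4.5.1 and 4.5.4 and Lemma 4.4.13 of \textit{op.\ cit.}:
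\begin{enumerate}[(K1)]
\item $\kappa_j$ lies in $H^1_f(E_v,W_m)$ for $v\nmid pw_1\cdots w_j$;
\item the value of $\kappa_j$ on a suitable generator of tame inertia at $w_j$ is $Q(\tau^{-1})\kappa_{j-1}(\tau g_j)$;
\item over an extension unramified at $p$, $\kappa_j$ is the reduction of a linear combination of conjugates of an Euler system class.
\end{enumerate}
By (K3) and Theorem \ref{LSZ}(ii), the image of $\kappa_j$ in $H^1(E_p,W_m/F^1W_m)$ is unramified. So it is killed by $\pi^\theta$. Let $o_j\leq m$ be the order of the image of $\kappa_j$ in $H^1(E,W)$; then $o_0=m-i$.

\emph{Step 3: choice of the $g_j$.} We claim that if $\xi\in H^1(E,W_m)$ has order $o$, then the homomorphism $\lambda\circ\xi|_{G_\Omega}$ takes a value of order at least $o-2\theta$. Indeed $\xi|_{G_\Omega}$ has order at least $o-\theta$ by Lemma \ref{errors}(a). The $\cO_\eta$-span of its values is stable under $G_E$, hence under $\varpi^e\End(T_\eta)$, so it contains $W_{o-2\theta}$. The claim also holds for $W^*$, with $\lambda$ replaced by a surjective $\tau$-invariant map $\lambda^*:W^*\to K_\eta/\cO_\eta$.

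For $g\in G_\Omega$ define a functional on $Y_n$ by $\phi_g(\xi)=\lambda^*(\xi(\tau g))$. Let $\Phi$ be the $\cO_\eta$-span of the $\phi_g$; it has at most $N$ generators. Choose $g_j$ such that:
\begin{itemize}
\item $\lambda(\kappa_{j-1}(\tau g_j))$ has order at least $o_{j-1}-2\theta$;
\item $\phi_{g_j}\notin\pi\Phi+\sum_{l<j}\cO_\eta\phi_{g_l}$, unless this submodule is $\Phi$.
\end{itemize}
Each condition fails on a set which is empty or a coset of a subgroup of index at least $p$. Since $p>2$, both can be met. By Nakayama's lemma, $\phi_{g_1},\dots,\phi_{g_N}$ generate $\Phi$.

\emph{Step 4: counting.} By (K2), the restriction of $\kappa_j$ to inertia at $w_j$ has order at least $o_{j-1}-3\theta$. In particular $o_j\geq o_{j-1}-3\theta$, so all $o_j\geq n$. Choose $\kappa_j'\in H^1(E,W_n)$ with the same image in $H^1(E,W)$ as $\pi^{o_j-n}\kappa_j$. It satisfies (K1), because $H^1_f(E_v,W_n)$ is both the image of $H^1_f(E_v,T_\eta)$ and the preimage of $H^1_f(E_v,W)$. By Step 2 and Lemma \ref{errors}(b), the localisation of $\pi^{3\theta}\kappa_j'$ at $p$ comes from $H^1(E_p,F^1T_\eta)$.

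Let $Y^{(j)}\subset Y_n$ consist of the classes vanishing at $w_1,\dots,w_j$. By global reciprocity, the localisation of $Y^{(j-1)}$ at $w_j$ is orthogonal to $\pi^{3\theta}\kappa_j'$, whose singular part has order $\gtrsim n+o_{j-1}-o_j$. The group $H^1_\ur(E_{w_j},W_n^*)=W_n^*/(\tau-1)W_n^*$ has length $\lesssim n$. Hence
$$\ell(Y^{(j-1)}/Y^{(j)})\lesssim o_j-o_{j-1}.$$
Finally $Y^{(N)}$ is annihilated by $\Phi$, so $\ell(Y^{(N)})\lesssim0$ by the claim in Step 3. Summing gives $\ell(Y_n)\lesssim o_N-o_0\leq i$.
\end{proof}

\begin{thm}\label{kato}
Suppose $\bc\neq0$. Then $H^2(C_1)$ is torsion, $H^1(C_1)$ has rank one, and
$$\ch\bigl(H^1(C_1)/\Lambda\bc\bigr)=f\cdot\ch H^2(C_1)$$
for some non-zero $f\in\Lambda[1/p]$. Under Assumption \ref{big}, $f\in\Lambda$.
\end{thm}
\begin{proof}
Since $\bc$ is not torsion, Proposition \ref{kolyvagin} applies to all $\eta$ outside a hypersurface. With Lemma \ref{complexes}(iii) this gives the ranks, and the formula defines $f\in\mathrm{Frac}(\Lambda)^\times$ up to a unit. The cone of $\bc:\Lambda[-1]\to C_1$ is perfect with torsion cohomology, and its determinant commutes with base change \cite{KM76}. So outside a hypersurface,
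$$\val f(\eta)=\ell\bigl(H^1(C_{1,\cO_\eta})/\cO_\eta\bc_\eta\bigr)-\ell\bigl(H^2(C_{1,\cO_\eta})\bigr)+\ell\bigl(H^3(C_{1,\cO_\eta})\bigr)\geq-C\theta(\eta)$$
for an integer $C$. Thus $|fg^C|\leq1$ outside a hypersurface, for every $g\in\varpi^e\mathfrak{a}$.

A fraction $h_1/h_2$ in lowest terms with this property lies in $\Lambda$. Indeed $|h_1|\leq|h_2|$ everywhere by continuity, so $h_2$ has no prime factor other than $\varpi$, and the supremum norm on $\fX$ is the Gauss norm. Hence $fg^C\in\Lambda$. As $\mathfrak{a}$ lies in no prime of height one, $\varpi^{eC}f\in\Lambda$.
\end{proof}

\par Kato's main conjecture for a suitably normalised $\bc$ asserts that $f$ is a unit. If $\bc=0$ we put $f=0$.

\subsection{The rank three zeta element}

\par As $\Lambda$ is factorial, there is a map $\omega:\bigwedge^2\mathbb{H}\to\Lambda$, unique up to a unit, which is an isomorphism at all primes of height one. It is then an isomorphism wherever $\mathbb{H}$ is locally free. If $\bc\neq0$, then $H^1(C_0)$ has rank $3$ and its image in $\mathbb{H}$ has rank $2$, by Lemma \ref{complexes}(ii).

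\begin{defn}\label{zeta}
If $\bc\neq0$, choose $y_1,y_2\in H^1(C_0)$ with independent images $\bar y_1,\bar y_2\in\mathbb{H}$ and put
$$\bz=\frac{\bc\wedge y_1\wedge y_2}{\omega(\bar y_1\wedge\bar y_2)}\in\textstyle\bigwedge^3H^1(C_0)\otimes\mathrm{Frac}(\Lambda).$$
This is independent of $y_1,y_2$. If $\bc=0$, put $\bz=0$.
\end{defn}

\begin{prop}\label{specialise}
Let $R$ be a $\Lambda$-algebra which is a field or a discrete valuation ring. Suppose that $p\in R^\times$ or that Assumption \ref{big} holds. Then $\bz$ has a specialisation $\bz_R$, compatible with change of $R$, and
\begin{align*}
R\,\bc_R&=f\cdot\Fitt H^2(C_{1,R})\cdot H^1(C_{1,R}),\\
R\,\bz_R&=f\cdot\Fitt H^2(C_{0,R})\cdot\textstyle\bigwedge^3H^1(C_{0,R}).
\end{align*}
In particular $\bc_\eta\neq0$ is a Zariski-open condition on $\eta$. It implies that $H^2(C_{1,K_\eta})=0$ and $H^1(C_{1,K_\eta})=K_\eta\bc_\eta$.
\end{prop}
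\begin{proof}
We may assume $\bc\neq0$. Let $B$ be the localisation of $\Lambda$ at the preimage of the maximal ideal of $R$, so that $f\in B$. Represent $C_{i,B}$ by $\partial_i:B^{n+3-2i}\to B^n$, and let $\Delta_i\in\bigwedge^{3-2i}B^{n+3-2i}$ be the vector of signed maximal minors of $\partial_i$. By the Smith normal form, over any field or discrete valuation ring the image of $\Delta_i$ generates $\Fitt(\coker\partial_i)\cdot\bigwedge^{3-2i}\ker\partial_i$.

It remains to show that $\bc=f\Delta_1$ and $\bz=f\Delta_0$ up to units of $B$. Then $\bz\in\bigwedge^3B^{n+3}$, and we define $\bz_R$ to be its image. A homotopy equivalence between two representatives preserves $\bz$, so this is well defined.

As $B$ is normal, we may check both equalities at primes of height one. The first is then the definition of $f$. For the second, choose a local basis $y_0,y_1,y_2$ of $H^1(C_0)$ with $y_0$ a basis of $H^1(C_1)$. Up to units we have $\bc=f\ch H^2(C_1)\,y_0$, and Lemma \ref{complexes} gives $\omega(\bar y_1\wedge\bar y_2)=\ch H^2(C_1)/\ch H^2(C_0)$. Hence $\bz=f\ch H^2(C_0)\,y_0\wedge y_1\wedge y_2=f\Delta_0$.
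\end{proof}

\section{Local conditions along lines of weight space}

\subsection{Lines}

\begin{defn}
A \emph{line} is the locus $\fY\subset\fX$ on which the weight at one embedding $\iota$ is a fixed integer. Then $d_\iota$ is constant on $\fY$. We call $\fY$ \emph{inner} if $d_\iota\in\{1,2\}$ and \emph{outer} otherwise. We call it \emph{negative} if $d_\iota\leq1$ and \emph{positive} otherwise.
\end{defn}

\par Each critical point lies on one negative and one positive line, and each line contains critical points. The character variety of \cite{Man24} corresponds to the positive inner line $r=a$.

\begin{lem}\label{lines}
A line $\fY$ is a smooth connected curve. For any $\eta\in\fY$, the twists $\eta\nu$ by finite order characters of $\Gamma_0$ lie on $\fY$ and are Zariski dense. An element of $\Lambda[1/p]$ with no zero on $\fY$ is a unit.
\end{lem}
\begin{proof}
The weight map $\fX\to\mathbb{A}^2$ is \'etale and surjective, so $\fY$ is a smooth curve. The logarithm identifies $\Gamma_0$ with a $\Zp$-lattice in $E_p$; let $\Gamma_1$ be an $\cO_{E_p}$-lattice containing it. Over $\Cp$, the curve $\fY$ is a translate of the group of characters of $\Gamma_0$ which are locally $E_p$-analytic for the embedding other than $\iota$. The corresponding group for $\Gamma_1$ surjects onto this one, and is an open disc by \cite[Theorem 3.6]{ST01}. So $\fY$ is connected, and a function with no zero on $\fY$ has constant absolute value.

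Let $g\in\Lambda\setminus\varpi\Lambda$. Its twist by $\eta$ has non-zero reduction, and this reduction has finitely many prime factors. So it is not divisible by $\gamma-1$ for some $\gamma\in\Gamma_0\setminus\Gamma_0^p$. By Weierstrass preparation, $|g(\eta\nu)|\to1$ as $\nu$ runs through the finite order characters of $\Gamma_0/\gamma^{\Zp}$. This proves density. If $g$ has no zero on $\fY$ it also gives $|g(\eta)|=1$, so $g$ is a unit.
\end{proof}

\subsection{Interpolating the Bloch--Kato condition}

\par Fix a line $\fY$, with constant weight at $\iota$. For a subquotient $X$ of the flag of $V$, let $\cH^j(X)$ be the coherent sheaf on $\fY$ whose sections over an affinoid $\mathrm{Sp}\,A$ are $H^j(E_p,X\otimes A(\bj^{-1}))$. It is computed by derived base change from $\Lambda$ \cite[\S1]{Pot13}. Near a point with $H^0(E_p,X_\eta)=H^2(E_p,X_\eta)=0$, the sheaf $\cH^1(X)$ is locally free of rank $2\dim X$, with fibre $H^1(E_p,X_\eta)$.

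\par For the rest of this section put $X=S$ if $\fY$ is inner and $X=V$ if $\fY$ is outer. The weights of $X_\eta$ at $\iota$ are all $\leq0$ if $\fY$ is negative, and all $\geq1$ if $\fY$ is positive.

\begin{defn}
An algebraic point $\eta\in\fY$ is \emph{mixed} if the weights of $X_\eta$ are all $\leq0$ at one embedding and all $\geq1$ at the other. It is \emph{regular for $\fY$} if
$$\Dcris(V_\eta^*(1))^{\phi=1}=0\quad(\fY\text{ negative}),\qquad\Dcris(V_\eta)^{\phi=1}=0\quad(\fY\text{ positive}).$$
\end{defn}

\par Critical points are mixed. Since $V_\eta$ is pure of weight $s+r-k$, regularity can fail only if $\eta$ is crystalline and $s+r$ equals $k-2$ (on a negative line) or $k$ (on a positive line). So each line has only finitely many irregular points, and \emph{each critical point is regular for at least one of the two lines through it}.

\begin{prop}\label{interpolate}
There is a saturated coherent subsheaf $\cH_f(X)\subset\cH^1(X)$ of rank $\dim X$ whose fibre at every mixed regular point $\eta$ is $H^1_f(E_p,X_\eta)$.
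\end{prop}
\begin{proof}
Suppose first that $\fY$ is negative. Choose $h$ such that the $\iota$-weights of $X_\eta$ lie in $(-h,0]$, and put $B_h=\BdR^+/\mathrm{Fil}^h$. We write $\otimes_\iota$ for tensor products over $E_p$ through $\iota$. For an affinoid $\mathrm{Sp}\,A\subset\fY$ consider
$$\mathcal{E}:H^1(E_p,X\otimes A(\bj^{-1}))\to H^1\bigl(E_p,(X\otimes A(\bj^{-1}))\hat\otimes_\iota B_h\bigr).$$

We first describe the analogous map at an algebraic point $\eta$. As $X_\eta$ is de Rham, $X_\eta\otimes_\iota\BdR^+$ is a sum of modules $K_\eta\otimes_\iota\mathrm{Fil}^j\BdR$, one for each $\iota$-weight $j$. By Tate's computation of the cohomology of $\Cp(j)$, the maps
$$H^1(E_p,X_\eta\otimes_\iota B_h)\leftarrow H^1(E_p,X_\eta\otimes_\iota\BdR^+)\to H^1(E_p,X_\eta\otimes_\iota\BdR)$$
are isomorphisms between spaces of dimension $\dim X$. If $\eta$ is mixed, the middle group for the other embedding vanishes. The kernel of $H^1(E_p,X_\eta)\to H^1(E_p,X_\eta\otimes_\iota B_h)$ is then $H^1_g(E_p,X_\eta)$.

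Next we show that the target of $\mathcal{E}$ is projective of rank $\dim X$ and commutes with base change. We may enlarge $K$ so that $\fY$ has a $K$-rational algebraic point $\eta_0$. The character $\xi=\eta_0\bj^{-1}:G_{E_p}\to A^\times$ has Sen weight zero at $\iota$. By Sen theory in families \cite[Proposition 4.1.2]{BC08} and Galois descent, $A(\xi)\hat\otimes_\iota\Cp\cong M\hat\otimes_\iota\Cp$ for an invertible $A$-module $M$ with trivial action. For $j\neq0$ the module $M\hat\otimes_\iota\Cp(j)$ has no cohomology. So $M$ lifts uniquely to the invariants of $A(\xi)\hat\otimes_\iota B_h$, and $A(\xi)\hat\otimes_\iota B_h\cong M\hat\otimes_\iota B_h$. The target of $\mathcal{E}$ is therefore
$$M\otimes_KH^1(E_p,X_{\eta_0}\otimes_\iota B_h),$$
compatibly with restriction to smaller affinoids and to points.

Let $\cH_f(X)=\ker\mathcal{E}$, which is saturated. Let $\eta$ be mixed and regular. The space $\Dcris(X_\eta^*(1))$ is a subquotient of $\Dcris(V_\eta^*(1))$ if $\eta$ is crystalline, and is zero otherwise. So it has no $\phi$-invariants, and by \cite[\S3.8]{BK90} the group $H^1_g(E_p,X_\eta)=H^1_f(E_p,X_\eta)$ has dimension $\dim X$. Counting dimensions, $\mathcal{E}$ is surjective at $\eta$. Hence its kernel is a subbundle near $\eta$ with fibre $H^1_f(E_p,X_\eta)$. The rank is $\dim X$ everywhere since $\fY$ is connected.

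If $\fY$ is positive, apply this construction to the family $X_\eta^*(1)$ and take the annihilator under the Tate pairing. The pairing is perfect near mixed points, and the two groups $H^1_f$ are exact annihilators of each other.
\end{proof}

\begin{defn}
If $\fY$ is outer, put $\cH_f=\cH_f(V)$. If $\fY$ is inner, take the preimage of $\cH_f(S)$ in $\cH^1(F^1V)$, and let $\cH_f$ be the saturation of its image in $\cH^1(V)$. In both cases $\cD=\cH^1(V)/\cH_f$ is a vector bundle of rank $3$.
\end{defn}

\begin{lem}\label{local}
Let $\eta$ be algebraic.
\begin{enumerate}[i)]
\item A class in $H^1(E_p,F^iV_\eta)$ lies in $H^1_f$ if and only if its image in $H^1(E_p,V_\eta)$ does.
\item If $\eta$ is inner critical, $H^1_f(E_p,V_\eta)$ is the preimage of $H^1_f(E_p,S_\eta)$ in $H^1(E_p,F^1V_\eta)$.
\item If $\eta\in\fY$ is critical and regular, the fibre of $\cH_f$ at $\eta$ is $H^1_f(E_p,V_\eta)$.
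\end{enumerate}
\end{lem}
\begin{proof}
The map $\Dcris(V_\eta)\to\Dcris(V_\eta/F^iV_\eta)$ is onto, since either $V_\eta$ is crystalline or the target is zero. This gives (i). In (ii), the character $V_\eta/F^1V_\eta$ is non-trivial with weights $\leq0$, so its $H^1_f$ vanishes. By (i), $H^1_f(E_p,V_\eta)$ is contained in the stated preimage, and both have dimension $3$. Part (iii) follows from (ii) and Proposition \ref{interpolate}.
\end{proof}

\section{A main conjecture on every line}

\par Fix a line $\fY$. We write $\cH^j(C_0)$, $\cH^j(U_v)$ and $\cH^j_c$ for the cohomology sheaves of the base changes to $\fY$ of the complexes of \S2.2. The local rings of $\fY$ are discrete valuation rings, so a torsion coherent sheaf has a characteristic ideal sheaf, given by the lengths of its stalks. We put $\ch=0$ for a sheaf which is not torsion. By Proposition \ref{specialise}, $\bz$ defines a global section of $\bigwedge^3\cH^1(C_0)$.

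\begin{defn}
The \emph{dual Selmer sheaf} of $\fY$ is
$$\cX_\fY=\coker\Bigl(\cH_f\oplus\bigoplus_{v\neq p}\cH^1(U_v)\to\cH^2_c\Bigr).$$
The \emph{motivic $p$-adic $L$-function} $L_\fY\in H^0(\fY,\bigwedge^3\cD)$ is the image of $\bz$ under localisation at $p$. We write $(L_\fY)$ for the ideal sheaf of its zeros.
\end{defn}

\begin{thm}\label{imc}
On every line, $\ch(\cX_\fY)$ divides $(L_\fY)$. More precisely, $L_\fY\neq0$ if and only if $\bc\neq0$ and $\cX_\fY$ is torsion, and in that case
$$(L_\fY)=f\cdot\ch(\cX_\fY)\cdot\ch(\cH^2(V)).$$
The last factor is supported at the exceptional points. The factor $f$ generates the unit ideal on $\fY$ if and only if $f\in\Lambda[1/p]^\times$.
\end{thm}
\begin{proof}
We may assume $\bc\neq0$. Since $\fY$ is Zariski dense and connected, $f$ is non-zero on $\fY$, the sheaf $\cH^2(C_0)$ is torsion, and $\cH^1(C_0)$ is locally free of rank $3$. Irreducibility gives $\cH^3_c=0$. Dividing \eqref{PT} by the local conditions, we obtain an exact sequence
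\begin{equation}\label{five}
\cH^1(C_0)\xrightarrow{\ \alpha\ }\cD\to\cX_\fY\to\cH^2(C_0)\to\cH^2(V)\to0 .
\end{equation}
So $L_\fY=(\det\alpha)(\bz)$ is non-zero exactly when $\cX_\fY$ is torsion. In that case Proposition \ref{specialise}, applied to the local rings of $\fY$, gives
$$(L_\fY)=f\cdot\ch(\cH^2(C_0))\cdot\ch(\coker\alpha),$$
and \eqref{five} turns this into the stated formula. The function $f$ has no poles by Theorem \ref{kato}. The final claim is Lemma \ref{lines}.
\end{proof}

\par On inner lines $L_\fY$ has a simpler description. The localisation of $\bc$ at $p$ lies in $H^1(E_p,F^1\TT)$; let $\bx$ be its image in $H^1(E_p,F^1\TT/F^2\TT)$.

\begin{lem}\label{inner}
Let $\fY$ be inner. Away from the exceptional points, $\omega$ identifies $\bigwedge^3\cD$ with $\cH^1(S)/\cH_f(S)$, and $L_\fY$ with the image of $\bx$.
\end{lem}
\begin{proof}
Away from these points $\mathbb{H}$ is locally free, and there is an exact sequence of vector bundles
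$$0\to\cH^1(S)/\cH_f(S)\to\cD\to\mathbb{H}\otimes_\Lambda\cO_\fY\to0 .$$
The image of $\bc$ in $\cD$ is that of $\bx$. The formula of Definition \ref{zeta} proves the claim where its denominator is non-zero, and hence everywhere.
\end{proof}

\begin{rmk}\label{comparison}
Take the line $r=a$, under the hypotheses used in \cite{Man24}. The residual vanishing conditions there exclude exceptional points. By \cite[Theorem 5.2.26]{SV23}, the Schneider--Venjakob regulator specialises at $\chi_{\mathrm{LT}}^j$, for large $j$, to a multiple of the dual exponential. These points accumulate in $\fY$, so the regulator kills $\cH_f(S)$. It therefore factors through the line bundle of Lemma \ref{inner}, and Manji's distribution is a multiple of $L_\fY$.

His local condition is the kernel of the regulator, which is thus $\cH_f(S)$, and his module $\widetilde H^2(\Delta^0)$ is the module of global sections of $\cX_\fY$. The only possible irregular point has $S_\eta=\overline\chi_{\mathrm{LT}}\chi_{\mathrm{LT}}^{-1}$, which his genericity assumption excludes. So Theorems \ref{imc} and \ref{BK} imply \cite[Theorems 1.3 and 1.4]{Man24}.\lozengeend
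\end{rmk}

\section{Bloch--Kato Selmer groups}

\subsection{Critical twists}

\par For critical $\eta$ the module $P_\eta=H^1(E_p,T_\eta)/H^1_f(E_p,T_\eta)$ is free of rank $3$. Let $L_p(\eta)\in\bigwedge^3P_\eta\otimes K_\eta$ be the image of $\bz_{K_\eta}$, and let $\val L_p(\eta)$ be its valuation with respect to the lattice $\bigwedge^3P_\eta$. For $v\neq p$ let $\Tam_v(T_\eta)=\ell\bigl(H^1_f(E_v,T_\eta)/H^1_\ur(E_v,T_\eta)\bigr)$ be the Tamagawa exponent.

\begin{thm}\label{BK}
Let $\eta$ be critical, and let $\fY$ be a line through $\eta$ for which it is regular. Such a line always exists.
\begin{enumerate}[i)]
\item We have $L_\fY(\eta)=L_p(\eta)$ and
$$\dim H^1_f(E,V_\eta)=\dim H^1_f(E,V_\eta^*(1))\leq\ord_\eta L_\fY .$$
\item If $\eta$ is inner, then $L_p(\eta)\neq0$ if and only if $\bc_\eta$ does not lie in $H^1_f$ at $p$.
\item If $L_p(\eta)\neq0$ and Assumption \ref{big} holds, then
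$$\ell\bigl(H^1_f(E,W_\eta^*)\bigr)+\sum_{v\neq p}\Tam_v(T_\eta)+\ell\bigl(H^2(E_p,T_\eta)\bigr)\leq\val L_p(\eta).$$
The difference is $\val f(\eta)$. In particular, equality for one such $\eta$ implies equality for all of them.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{local}(iii) the fibre of $\cD$ at $\eta$ is $P_\eta\otimes K_\eta$, so $L_\fY(\eta)=L_p(\eta)$. The sheaves $\cH^2_c$ and $\cH^1(U_v)$ are the top cohomology sheaves of their complexes, so they commute with base change. The fibre of $\cX_\fY$ at $\eta$ is therefore
$$\coker\Bigl(\bigoplus_{v\in\Sigma}H^1_f(E_v,V_\eta)\to H^2_c(V_\eta)\Bigr)=H^1_f(E,V_\eta^*(1))^*.$$
Its dimension is at most the length of the stalk, so (i) follows from Theorem \ref{imc} and \eqref{euler}. Part (ii) follows from Lemmas \ref{inner} and \ref{local}(ii).

For (iii), let $M$ be the cokernel of $H^1_f(E_p,T_\eta)\oplus\bigoplus_{v\neq p}H^1_\ur(E_v,T_\eta)\to H^2_c(T_\eta)$. Assumption \ref{big} gives $H^3_c(T_\eta)=0$, so \eqref{PT} yields an exact sequence
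$$H^1(C_{0,\cO_\eta})\to P_\eta\to M\to H^2(C_{0,\cO_\eta})\to H^2(E_p,T_\eta)\to0 .$$
Apply Proposition \ref{specialise} with $R=\cO_\eta$. Since $L_p(\eta)\neq0$, the group $H^2(C_{0,\cO_\eta})$ is finite and the first arrow is an injection of free modules of rank $3$. Taking lengths,
$$\val L_p(\eta)=\val f(\eta)+\ell(M)+\ell\bigl(H^2(E_p,T_\eta)\bigr).$$
The group $H^1_f(E,T_\eta)$ is torsion-free by residual irreducibility, so it vanishes by (i). Hence $\bigoplus_{v\in\Sigma}H^1_f(E_v,T_\eta)$ injects into $H^2_c(T_\eta)$, with cokernel dual to $H^1_f(E,W_\eta^*)$. This shows that $\ell(M)=\ell(H^1_f(E,W_\eta^*))+\sum_v\Tam_v(T_\eta)$. Finally $f$ lies in the local ring $\Lambda$, so $\val f(\eta)\geq0$, with equality if and only if $f$ is a unit.
\end{proof}

\begin{rmk}
Suppose $\eta$ is inner and the graded pieces of $T_\eta$ have no residual $H^0$ or $H^2$ at $p$, as is assumed in \cite{Man24}. Then the exact sequence in the proof of Lemma \ref{inner} holds for lattices. So $\val L_p(\eta)$ is the index of divisibility of $\bx_\eta$ in the rank one module $H^1(E_p,F^1T_\eta/F^2T_\eta)/H^1_f$.\lozengeend
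\end{rmk}

\subsection{Generic twists}

\par The representation $V^*(k)$ is attached to a twist of the contragredient of $\Pi$, with $a$ and $b$ exchanged, and it also satisfies Assumption \ref{standing}. Its twists on a suitable component of weight space are the $V_\eta^*(1)$ for $\eta\in\fX$. Let $\bc^\vee$ be the bottom class of its Euler system on that component.

\par Suppose $\eta$ is not central, that is, $s+r\neq k-1$. Then
\begin{equation}\label{order}
\ord_{z=0}L(V_\eta^*(1),z)=\max(0,d-3).
\end{equation}
Indeed, if $s+r\geq k$ then $d\leq3$ and the value is non-zero by \cite{JS76}. If $s+r\leq k-2$, the functional equation shows that the order is that of the pole of the $\Gamma$-factor, which is $d-3$.

\begin{thm}\label{generic}
Suppose $\bc\neq0$ and $\bc^\vee\neq0$.
\begin{enumerate}[i)]
\item On every inner line, $L_\fY\neq0$ and $\cX_\fY$ is torsion.
\item Fix integers $(s,r)$ which are not outer critical. The points of weights $(s,r)$ satisfying
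\begin{equation}\label{rank}
\dim H^1_f(E,V_\eta)=\max(0,d-3)
\end{equation}
are Zariski dense. For outer critical weights, the same is true of the points with $\dim H^1_f(E,V_\eta)\leq1$.
\item On each inner line, \eqref{rank} holds for all but finitely many of the algebraic points whose conductor divides a given power of $p$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $U$ be the dense open set of non-exceptional points at which both $\bc$ and $\bc^\vee$ have non-zero specialisation. Let $\eta\in U$, and apply Proposition \ref{specialise} and \eqref{PT} to $V_\eta^*(1)$. As $F^1(V_\eta^*(1))$ is the annihilator of $F^2V_\eta$, we find that no non-zero class in $H^1(C_{0,K_\eta})$ localises into $H^1(E_p,F^2V_\eta)$. Hence $\bx_\eta\neq0$.

Suppose moreover that $\eta$ is algebraic and $\bx_\eta\notin H^1_f(E_p,S_\eta)$. By Lemma \ref{local}(i), $\bc_\eta$ is not a Selmer class. Since it spans $H^1(C_{1,K_\eta})$, we get an injection
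\begin{equation}\label{inject}
H^1_f(E,V_\eta)\hookrightarrow H^1_f(E_p,V_\eta/F^1V_\eta).
\end{equation}
The dimension of the target is the number of embeddings with $d_\iota=3$.

Now fix an algebraic $\eta_0$ with $d\leq3$, so that $S_{\eta_0}$ has a weight $\leq0$. We claim that the finite order twists $\eta$ of $\eta_0$ with $\bx_\eta\notin H^1_f(E_p,S_\eta)$ are Zariski dense. If not, some non-zero $g\in\Lambda$ vanishes at all of them. By Lemma \ref{lines} there is a finite order twist $\eta_1\in U$ with $g(\eta_1)\neq0$. Let $y$ be the image of $g\bx$ in the Iwasawa cohomology of $S_{\eta_1}$ over the cyclotomic $\Zp$-extension of $E_p$. Decomposing into characters, we see that $y$ lies in $H^1_g$ at every finite layer.

By the main theorem of \cite{Ber05}, such classes come, up to torsion, from the largest subrepresentation whose Hodge--Tate weights are all $\geq1$. For $S_{\eta_1}$ this subrepresentation is zero, so $y$ is torsion. As $\eta_1$ is not exceptional, the Iwasawa cohomology is free locally at the trivial character, and $y$ specialises to zero there. But this specialisation is $g(\eta_1)\bx_{\eta_1}\neq0$. The claim follows.

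Taking $\eta_0$ to be a critical point of an inner line gives (i), by Lemma \ref{inner} and Theorem \ref{imc}. The claim and \eqref{inject} give (ii) for $d\leq3$. For $d\geq4$, apply this to $V_\eta^*(1)$ and use \eqref{euler}.

The points in (iii) lie in an affinoid of $\fY$, and finitely many have any given weights. A non-zero section has finitely many zeros on an affinoid of $\fY$. So after discarding finitely many points we may assume that $\eta\in U$ is regular, that $L_\fY$ and its analogue for $\bc^\vee$ are non-zero at $\eta$, and that $d_{\iota'}\in\{0,3\}$ at the embedding $\iota'$ whose weight varies. By duality and \eqref{euler} we may take $d_{\iota'}=0$. If $d_\iota=1$ then $H^1_f(E_p,S_\eta)=0$. If $d_\iota=2$ then $\eta$ is mixed, and Lemma \ref{inner} applies. In both cases $\bx_\eta\notin H^1_f(E_p,S_\eta)$, and \eqref{inject} gives $H^1_f(E,V_\eta)=0$.
\end{proof}

\par By \eqref{order}, for non-central $\eta$ the equality \eqref{rank} is the rank part of the Bloch--Kato conjecture. We have not shown that $L_\fY\neq0$ on outer lines.

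\subsection{Self-dual twists}

\par Let $c$ denote complex conjugation, and suppose $\eta_0\in\fX$ is algebraic with $V_{\eta_0}^c\cong V_{\eta_0}^*(1)$. For example, if $k$ is odd and $V^c\cong V^*(k)$, one may take $\eta_0=\chi_\cyc^{(k-1)/2}$. Let $\fZ\subset\fX$ be the curve of twists of $\eta_0$ by characters of the anticyclotomic $\Zp$-extension. Its algebraic points are critical.

\par The self-duality is a pairing on $V_{\eta_0}$ with $\langle gx,cgc\,y\rangle=\chi_\cyc(g)\langle x,y\rangle$. It is symmetric, by Schur's lemma and because the dimension is odd. As $\chi_\cyc(c)=-1$, it makes $\Ind_E^\mathbb{Q}V_\eta$ symplectic with multiplier $\chi_\cyc$, in the family over $\fZ$. Comparing weights shows that $\Ind F^1V_\eta$ and $\Ind F^2V_\eta$ are exact annihilators. So $\Ind_{E_p}^{\Qp}S_\eta$ has determinant $\chi_\cyc$. Its reduction has no invariants, since otherwise inertia would act trivially on it.

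\par Let $\mathbb{S}$ be the corresponding rank one family over the anticyclotomic Iwasawa algebra. By the main theorem of \cite[\S1.2]{BKNO25}, which applies to exactly such symplectic families of rank two,
$$H^1(E_p,\mathbb{S})=H_+\oplus H_-$$
with $H_\pm$ free of rank one and isotropic for the perfect symmetric Tate pairing. The decomposition commutes with specialisation. At an algebraic point, $H^1_f(E_p,S_\eta)$ is the specialisation of $H_{-\hat\varepsilon(\eta)}$. Here $\hat\varepsilon(\eta)$ is the local root number of $\Ind S_\eta$ times a sign depending only on the weights.

\begin{thm}\label{selfdual}
Suppose $\bc_\eta\neq0$ for some $\eta\in\fZ$. Then there is a sign $\epsilon$ such that, for all but finitely many algebraic $\eta\in\fZ$, the dimension of $H^1_f(E,V_\eta)$ is as follows.
\begin{center}
\begin{tabular}{c|c|c}
 & $\hat\varepsilon(\eta)=\epsilon$ & $\hat\varepsilon(\eta)=-\epsilon$\\ \hline
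$\eta$ inner & $0$ & $1$, spanned by $\bc_\eta$\\
$\eta$ outer & $1$ & $0$ or $2$
\end{tabular}
\end{center}
For fixed algebraic $\eta$ and anticyclotomic $\nu$ of order $p^n$, the sign $(-1)^n\hat\varepsilon(\eta\nu)$ is independent of $\nu$ once $n$ is large.
\end{thm}
\begin{proof}
By Proposition \ref{specialise}, $\bc_\eta\neq0$ for all but finitely many $\eta\in\fZ$. Let $\eta$ be algebraic with this property. The space $H=H^1(E_p,V_\eta)$ is a quadratic space of dimension $6$. The plane $I=H^1(E_p,F^2V_\eta)$ is isotropic, with $I^\perp=H^1(E_p,F^1V_\eta)$ and $I^\perp/I=H^1(E_p,S_\eta)$. By Poitou--Tate duality, the image $\mathcal{L}$ of $H^1(C_{0,K_\eta})$ in $H$ is Lagrangian.

Since $H^2(C_{1,K_\eta})=0$ and $H^1(C_{1,K_\eta})=K_\eta\bc_\eta$, the space $H^1(C_{0,K_\eta})$ has dimension $3$ and surjects onto $H/I^\perp$. So it is isomorphic to $\mathcal{L}$, and
$$\mathcal{L}\cap I^\perp=K_\eta\bc_\eta,\qquad\mathcal{L}\cap I=(\mathcal{L}+I^\perp)^\perp=0 .$$
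Thus $\bx_\eta$ is a non-zero isotropic vector of $I^\perp/I$. This holds for infinitely many $\eta$, so the image of $\bx$ in $H_+\oplus H_-$ is non-zero and isotropic. It therefore lies in one summand $H_\epsilon$. Consequently $\bx_\eta\in H^1_f(E_p,S_\eta)$ if and only if $\hat\varepsilon(\eta)=-\epsilon$.

Let $H'\subset I^\perp$ be the preimage of $H^1_f(E_p,S_\eta)$, and put $H_f=H^1_f(E_p,V_\eta)$. Both are Lagrangian, and $H^1_f(E,V_\eta)=\mathcal{L}\cap H_f$. We have shown that $\mathcal{L}\cap H'$ is $0$ if $\hat\varepsilon(\eta)=\epsilon$ and $K_\eta\bc_\eta$ otherwise. For inner $\eta$ we have $H_f=H'$ by Lemma \ref{local}(ii), which gives the first row.

For outer $\eta$, Lemma \ref{local}(i) shows that $H_f\cap H'=H^1_f(E_p,F^1V_\eta)$ has dimension $2$ and that $H_f\cap I=H^1_f(E_p,F^2V_\eta)$ has dimension $1$. By the first fact, $H_f$ and $H'$ belong to opposite families of Lagrangians. So $\dim(\mathcal{L}\cap H_f)$ and $\dim(\mathcal{L}\cap H')$ have opposite parity. By the second, $H_f\neq\mathcal{L}$. This gives the second row.

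Finally, the unitary character $\mu$ of $E_p^\times$ attached to $S_\eta$ is the product of the unramified quadratic character and a character $\mu'$ trivial on $\Qp^\times$. By the theorem of Fr\"ohlich and Queyrut \cite{FQ73}, its root number is $(-1)^{\mathrm{cond}(\mu)}\mu'(\beta)$, where $\mathrm{cond}(\mu)$ is the conductor exponent and $\beta$ is a unit of trace zero. An anticyclotomic $\nu$ of order $p^n$ is trivial on $\Qp^\times$ and has odd order, so $\nu(\beta)=1$. For large $n$ the conductor exponent of the twist is $n$ plus a constant. This proves the last claim.
\end{proof}

\begin{rmk}
In the situation of Theorem \ref{selfdual}, let $\fY$ be an inner line. It contains an algebraic point $\eta\in\fZ$ together with all its finite order twists $\eta\nu$. By Theorem \ref{BK}(ii), $L_\fY$ vanishes at infinitely many points of $\fY\cap\fZ$ and is non-zero at infinitely many others. No element of $\Lambda[1/p]$ behaves in this way on $\fZ$. So $(L_\fY)$ is not generated by an Iwasawa function, although the values of $L_\fY$ are integral in the sense of Theorem \ref{BK}(iii).\lozengeend
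\end{rmk}

\end{document}
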